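\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathrm{CM}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tors}{tors}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{corollary}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title[Sporadic torsion groups upon base change]{Sporadic torsion groups of\\ elliptic curves upon base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torsion group is sporadic in degree $d$ if it occurs over number fields of degree $d$, but only for finitely many $j$-invariants. We determine how often base change from $\Q$ produces such a group. The number of degrees $d\le x$ in which it does has exact order of magnitude
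$$\frac{x}{(\log x)^{\delta}(\log\log x)^{1/2}},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots.$$
The same holds for elliptic curves with complex multiplication, and for these curves the count drops to $x^{3/4+o(1)}$ if $d$ is required to be odd. We also show that, along an infinite sequence of degrees $d$, almost all torsion groups in degree $d$ are sporadic. The results are unconditional and make no use of Serre's uniformity conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $E$ is an elliptic curve over a number field $K$, then $E(K)_{\tors}\simeq\cC_m\times\cC_n$ with $m\mid n$, where $\cC_n$ denotes the cyclic group of order $n$. For a positive integer $d$ we consider the following sets of isomorphism classes of groups. They are finite by Merel's theorem \cite{merel}.
\begin{itemize}
\item $\Phi(d)$ consists of the groups $E(K)_{\tors}$ with $[K:\Q]=d$.
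\item $\Phi_\Q(d)$ consists of those for which $E$ can be taken to be defined over $\Q$.
\item $\Phi_\CM(d)$ consists of those for which $E$ can be taken to have complex multiplication (CM).
\item $\Phi^\infty(d)$ consists of those which arise from infinitely many $j$-invariants.
\end{itemize}
We call the groups in $\Phi(d)\smallsetminus\Phi^\infty(d)$ \emph{sporadic in degree $d$}.

There are no sporadic groups in degrees $1$ and $2$. Najman \cite{naj} found that $\cC_{21}$ is sporadic in degree $3$, and his example is a base change from $\Q$. Gonz\'alez-Jim\'enez and Najman \cite{GJN} asked whether base change does the same in degree $4$, and proved that it does not: $\Phi_\Q(4)\subseteq\Phi^\infty(4)$. They also proved that $\Phi_\Q(d)=\Phi(1)$ when $d$ is coprime to $210$. Derickx and Najman \cite{DN} later showed that $\Phi(4)=\Phi^\infty(4)$. Sporadic groups exist for $5\le d\le 17$ by Derickx and van Hoeij \cite{DvH}, and Najman \cite{naj5,naj6} has recently determined $\Phi(5)$ and $\Phi(6)$.

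In this paper we study the question of Gonz\'alez-Jim\'enez and Najman as the degree varies. Put
$$M(x)=\frac{x}{(\log x)^{\delta}(\log\log x)^{1/2}},\qquad \delta=1-\frac{1+\log\log 2}{\log 2}.$$

\begin{tm}\label{main}
For all large $x$,
$$\#\{d\le x:\Phi_\Q(d)\not\subseteq\Phi^\infty(d)\}\asymp M(x)\quad\text{and}\quad
\#\{d\le x:\Phi_\CM(d)\not\subseteq\Phi^\infty(d)\}\asymp M(x).$$
In particular, $\Phi(d)\ne\Phi^\infty(d)$ for $\gg M(x)$ integers $d\le x$.
\end{tm}

In the degrees where $\Phi(d)$ is known, sporadic groups are rare exceptions. This does not persist.

\begin{tm}\label{many}
There is an $\eta_0>0$ such that $\#\Phi_\Q(d)\ge d^{1/2+\eta_0}$ for infinitely many $d$, whereas $\#\Phi^\infty(d)\ll d^{1/2}\log 2d$ for all $d$. Hence, along an infinite sequence of degrees, the proportion of sporadic groups tends to $1$ both in $\Phi_\Q(d)$ and in $\Phi(d)$.
\end{tm}

The degrees constructed for these two theorems are even. In odd degree we obtain the following.

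\begin{tm}\label{odd}
The number of odd $d\le x$ with $\Phi_\CM(d)\not\subseteq\Phi^\infty(d)$ is $x^{3/4+o(1)}$.
\end{tm}

We do not settle the stronger question of whether $\Phi(d)\neq\Phi^\infty(d)$ for every $d\ge5$, or even for a positive proportion of $d$, and we do not determine $\Phi_\Q(d)$ in any new degree. Theorem \ref{main} shows that base change and complex multiplication together are not enough to give a positive proportion.

The closest earlier work is the following. That CM curves give sporadic points on $X_1(n)$ for large $n$ is known from \cite{CCS,CGPS}. Bourdon, Clark and Pollack \cite{BCP} proved that CM torsion is typically bounded, and Clark, Milosevic and Pollack \cite{CMP} proved the same for rational $j$-invariants. Together with Proposition \ref{infinite} below, these results give the bound $o(x)$ for the two counts in Theorem \ref{main}. They rest on the link between torsion and divisors of $d$ of the form $p-1$, which we also use. McNew, Pollack and Pomerance \cite{MPP} and Ford \cite{ford1} counted the integers having one large divisor of this form. The function $M(x)$ comes from that problem, and our restriction of the number of prime factors and our second moment argument follow the same pattern. Two more things are needed here. For the upper bound, a sporadic group can have smooth order, so we must control all the divisors $p-1$ of $d$ at once. For the lower bound, the primes must split in a field of class number one. The proof of Theorem \ref{many} uses Erd\H{o}s's construction \cite{erdos} of popular values of Euler's function; see also \cite{pom}.

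Section \ref{sec:aux} collects the known results that we use. In Section \ref{sec:inf} we bound the size of sporadic and non-sporadic groups, and in Section \ref{sec:deg} we relate the order of a torsion point to the degree of its field of definition. Theorem \ref{main} is proved in Section \ref{sec:count}, Theorem \ref{many} in Section \ref{sec:many} and Theorem \ref{odd} in Section \ref{sec:odd}. No machine computation is used.

\section{Notation and auxiliary results}\label{sec:aux}

The letters $p$, $q$ and $\ell$ denote primes. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$, counted without and with multiplicity, $\tau(n)$ for the number of divisors, and $\varphi$ for Euler's function. Implied constants are absolute unless we say otherwise.

\subsection{Elliptic curves and modular curves}

\begin{tm}[Frey \cite{frey}, Abramovich \cite{abr}]\label{gon}
If $X_1(n)$ has infinitely many points of degree at most $d$ over $\Q$, then its gonality over $\mathbb C$ is at most $2d$. This gonality is at least $\frac{7}{800}$ times the degree of $X_1(n)\to X(1)$.
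\end{tm}

\begin{tm}\label{scalars}\hfill
\begin{enumerate}
\item[(i)] \textup{(Lombardo and Tronto \cite{LT})} There is an integer $c_0\geq 1$ such that, for every non-CM elliptic curve $E/\Q$ and every prime $\ell$, the scalars in the image of the $\ell$-adic Galois representation of $E$ form a subgroup of $\Z_\ell^\times$ of index dividing $c_0$.
\item[(ii)] \textup{(Bourdon and Clark \cite{BC})} Let $E$ have CM by an order $\mathcal O$ of the imaginary quadratic field $F$, and be defined over $F(j(E))$. Then the image of the adelic Galois representation of $E$ over $F(j(E))$ has index dividing $\#\mathcal O^\times$ in $(\mathcal O\otimes\widehat\Z)^\times$.
\end{enumerate}
\end{tm}

For $\ell\equiv3\pmod 4$, let $h_\ell$ be the class number of $\Q(\sqrt{-\ell})$ and put $b_\ell=h_\ell(\ell-1)/2$. This is an odd integer, and $b_\ell=\ell^{3/2+o(1)}$ by Siegel's theorem.

\begin{tm}[Bourdon and Pollack \cite{BP}]\label{BP}
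Let $d$ be odd.
\begin{enumerate}
\item[(i)] A group in $\Phi_\CM(d)$ of order greater than $4$ is isomorphic to $\cC_{\ell^a}$ or $\cC_{2\ell^a}$, where $\ell\equiv 3\pmod 4$ and $b_\ell\mid d$.
\item[(ii)] If $\ell\equiv3\pmod4$ and $b_\ell\mid d$, then some group in $\Phi_\CM(d)$ has order divisible by $\ell$.
\end{enumerate}
\end{tm}

\subsection{Prime factors and sieves}

\begin{tm}\label{HR}
There is a constant $C$ such that the following hold for $y\ge 3$ and $i\geq 1$.
\begin{enumerate}
\item[(i)] \textup{(Hardy and Ramanujan \cite{HR})}
$$\#\{m\le y:\omega(m)=i\}\ll\frac{y}{\log y}\cdot\frac{(\log\log y+C)^{i-1}}{(i-1)!}.$$
\item[(ii)] \textup{(Timofeev \cite{tim}; see also \cite{ford2})}
$$\#\{p\le y:\omega(p-1)=i\}\ll\frac{y}{(\log y)^2}\cdot\frac{(\log\log y+C)^{i-1}}{(i-1)!}.$$
\item[(iii)] \textup{(Sathe and Selberg; see \cite[\S7.4]{MV})} If $i\le1.9\log\log y$, then \textup{(i)} also holds with $\Omega$ in place of $\omega$. Moreover $\sum_{m\le y}1.9^{\Omega(m)}\ll y(\log y)^{0.9}$.
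\end{enumerate}
\end{tm}

The next theorem records the forms of the upper bound sieve, the linear sieve and the Bombieri--Vinogradov theorem that we need; see \cite{FI,HaRi}. Put
$$R(t;e)=\max_{u\le t+1}\Big|\pi(u;e,1)-\frac{\pi(u)}{\varphi(e)}\Big|.$$

\begin{tm}\label{sieve}\hfill
\begin{enumerate}
\item[(i)] Let $2\le z\le t$. For each $q\le z$ choose $\nu(q)\le\min(3,q-1)$ residue classes modulo $q$. The number of positive integers $b\le t$ lying in none of them is $\ll t\prod_{q\le z}(1-\nu(q)/q)$. Also, for $u\geq 1$, the number of primes $q\le t$ with $uq+1$ prime is $\ll \frac{u}{\varphi(u)}\,t/(\log t)^2$.
\item[(ii)] Let $\mathcal A$ be a finite set of positive integers and let $A>0$. For squarefree $e$, write the number of multiples of $e$ in $\mathcal A$ as $\rho(e)A+R_e$, where $\rho$ is multiplicative and $0\le\rho(q)\le\min\big(\frac12,\frac1{q-1}\big)$. There are absolute constants $c_1>0$ and $z_0$ such that, for $z\ge z_0$, at least $c_1A/\log z-\sum_{e\le z^3}\mu^2(e)|R_e|$ elements of $\mathcal A$ have no prime factor $\le z$.
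\item[(iii)] For fixed $\theta<1/2$ we have $\sum_{e\le t^\theta}\tau(e)R(t;e)\ll_\theta t/(\log t)^{10}$.
\end{enumerate}
\end{tm}

\section{Torsion groups that occur infinitely often}\label{sec:inf}

In this section we show that groups of large exponent are sporadic and that groups of small order are not.

\begin{proposition}\label{finite}
If $\cC_m\times\cC_n\in\Phi^\infty(d)$, where $m\mid n$, then $n\le28\sqrt d$. Consequently $\#\Phi^\infty(d)\ll d^{1/2}\log 2d$.
\end{proposition}

\begin{proof}
The curve $X_1(n)$ has infinitely many points of degree at most $d$. Its degree over $X(1)$ is at least $\frac12n^2\prod_{p\mid n}(1-p^{-2})\ge3n^2/\pi^2$. Theorem \ref{gon} gives $n^2\le1600\pi^2d/21<28^2d$. Finally, each $n$ allows at most $\tau(n)$ values of $m$.
\end{proof}

The next proposition uses the familiar combination of the Riemann--Roch theorem and Hilbert irreducibility. We give the details because the torsion group has to be obtained exactly.

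\begin{proposition}\label{infinite}
Let $m\mid n$. If $\varphi(m)\mid d$ and $d\ge m^2n^2$, then $\cC_m\times\cC_n\in\Phi^\infty(d)$.
\end{proposition}

\begin{proof}
Consider the elliptic curve
$$\mathcal E:\ y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728}$$
over $\Q(j)$. It has $j$-invariant $j$, good reduction outside $j=0,1728,\infty$, and split multiplicative reduction at $\infty$. It is classical that its adelic Galois image, together with $-I$, generates $\GL_2(\widehat\Z)$. The image therefore contains one of the matrices $\pm\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, whose square is $-I$. So the image is all of $\GL_2(\widehat\Z)$.

Over the completion at $\infty$, the curve $\mathcal E$ is the Tate curve, with parameter $\mathbf q$ say. Let $G\simeq\cC_m\times\cC_n$ be the subgroup generated by the points $\zeta_m$ and $\mathbf q^{1/n}$. Put $F=\Q(\zeta_m)$ and $\mathcal K=\Q(j)(G)$. The Weil pairing gives $F\subseteq\mathcal K$, and the Tate parametrization gives $\mathcal K\subseteq F((\mathbf q^{1/n}))$. Thus $\mathcal K$ has constant field $F$ and has a place $v_\infty$ of degree one.

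Identify the torsion of $\mathcal E$ with $(\Q/\Z)^2$ so that $G=\frac1m\Z/\Z\oplus\frac1n\Z/\Z$. The matrices $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$ have $G$ as their set of common fixed points. Hence $\mathcal E(\mathcal K)_{\tors}=G$.

There are at most $m^2n^2$ embeddings of $G$ into $(\Q/\Z)^2$, so $r=[\mathcal K:F(j)]$ is at most $m^2n^2/\varphi(m)$. The extension $\mathcal K/F(j)$ has at most three branch points, so the genus $g$ of $\mathcal K$ satisfies $2g-2\le-2r+3(r-1)$. It follows that $e=d/\varphi(m)\ge r\ge2g+1$. By the Riemann--Roch theorem there is an $f\in\mathcal K$ with polar divisor $e\,v_\infty$. Then $[\mathcal K:F(f)]=e$.

Let $N$ be a common multiple of $n$ and of the orders of the finitely many groups in $\Phi(d)$, and put $\mathcal M=\mathcal K(\mathcal E[N])$. By Hilbert's irreducibility theorem there are infinitely many $t\in F$ such that the place $f=t$ of $F(f)$ is inert in $\mathcal M$. Let $v$ be the place of $\mathcal K$ above such a $t$. Its residue field $K$ has degree $e\varphi(m)=d$ over $\Q$, and its decomposition group is all of $\Gal(\mathcal M/\mathcal K)$. For all but finitely many $t$, the curve $\mathcal E$ has good reduction $E/K$ at $v$. Reduction is then an equivariant isomorphism on $N$-torsion, so
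$$E(K)_{\tors}=E(K)[N]\simeq\mathcal E(\mathcal K)[N]=G.$$
Since $j$ is a nonconstant function, the curves $E$ have infinitely many $j$-invariants.
\end{proof}

\begin{corollary}\label{size}
Let $G\in\Phi(d)$. If the exponent of $G$ exceeds $28\sqrt d$, then $G$ is sporadic in degree $d$. If $G$ is sporadic in degree $d$, then $\#G>\sqrt d$.
\end{corollary}

\begin{proof}
The first claim is Proposition \ref{finite}. For the second, write $G\simeq\cC_m\times\cC_n$ with $m\mid n$. Then $\varphi(m)\mid d$ by the Weil pairing, and Proposition \ref{infinite} applies.
\end{proof}

\section{Degree of the field of definition of a torsion point}\label{sec:deg}

Divisibilities of the following kind appear in \cite{BC,BCP,CMP}, and for points of prime order on curves over $\Q$ in \cite{GJN}.

\begin{proposition}\label{divis}
There is an absolute integer $c\geq 1$ with the following properties. Let $G$ be a group of exponent $n$.
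\begin{enumerate}
\item[(i)] If $G\in\Phi_\Q(d)$, then $\varphi(\ell^a)\mid cd$ for every prime power $\ell^a$ dividing $n$.
\item[(ii)] If $G\in\Phi_\CM(d)$, then $\varphi(n)\mid cd$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be an elliptic curve over a number field $H$ and let $P$ be a point of order $N$ on $E$. The scalars in the image of the mod $N$ representation form a subgroup of $(\Z/N\Z)^\times$, of index $I$ say. This subgroup acts freely on the Galois orbit of $P$. Hence
\begin{equation}\label{free}
\varphi(N)\mid I\cdot[H(P):H].
\end{equation}
If $G$ comes from a non-CM curve over $\Q$, then \eqref{free} and Theorem \ref{scalars} (i) give $\varphi(\ell^a)\mid c_0d$.

Now let $G\simeq E(K)_{\tors}$, where $[K:\Q]=d$ and $E$ has CM by an order $\mathcal O$ of $F$. Note that $\#\mathcal O^\times$ divides $12$. Choose $E'$ over $H=F(j(E))$ with $j(E')=j(E)$. The curves $E$ and $E'$ become isomorphic over a cyclic extension $K'$ of $KF$ of degree dividing $\#\mathcal O^\times$. Thus $E'(K')$ has a point of order $n$, and $[K':H]$ divides $24d$. By \eqref{free} and Theorem \ref{scalars} (ii) we get $\varphi(n)\mid 288d$. So $c=288c_0$ works in both parts.
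\end{proof}

For the lower bounds in Theorems \ref{main} and \ref{many}, a single elliptic curve is enough.

\begin{lemma}\label{gauss}
Let $N$ be a product of distinct primes congruent to $1$ modulo $4$, and suppose that $2\varphi(N)\mid d$. Then $\Phi_\Q(d)\cap\Phi_\CM(d)$ contains a group whose exponent is divisible by $N$.
\end{lemma}

\begin{proof}
The curve $E:y^2=x^3+x$ has CM by $\Z[i]$. Choose $\alpha\in\Z[i]$ with $\Z[i]/(\alpha)\simeq\Z/N\Z$. The kernel of $\alpha$ is cyclic of order $N$ and is defined over $\Q(i)$. If $P$ generates it, then $[\Q(i,P):\Q]$ divides $2\varphi(N)$. Take any extension $K$ of $\Q(i,P)$ with $[K:\Q]=d$.
\end{proof}

\section{The number of degrees with a sporadic group}\label{sec:count}

Throughout this section $x$ is large, and
$$\cL=\log x,\qquad k=\Big\lfloor\frac{\log\cL}{\log2}\Big\rfloor,\qquad\lambda=\frac1{\log4}<1.$$
We have $2^k\asymp\cL$. Stirling's formula and the identity $1-\delta=(1+\log\log2)/\log2$ give
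\begin{equation}\label{stirling}
\frac x\cL\cdot\frac{(\log\cL)^k}{k!}\asymp M(x)\qquad\text{and}\qquad
\frac{x\,\lambda^{-k}\cL^{2\lambda-2}}{\sqrt{\log\cL}}\asymp M(x).
\end{equation}
Since $k\asymp\log\cL$, we also have $(\log\cL+O(1))^k\asymp(\log\cL)^k$.

\subsection{The upper bound}
For a positive integer $D$ put
$$W(D)=\sum_{\varphi(\ell^a)\mid D}\log\ell,$$
where the sum runs over the prime powers $\ell^a$ with $a\ge1$.

\begin{proposition}\label{W}
The number of $D\le x$ with $W(D)\ge\cL/9$ is $O(M(x))$.
\end{proposition}

\begin{proof}
Write $W=W_1+W_2$, where $W_1$ collects the terms with $a=1$. We have
$$\sum_{D\le x}W_2(D)\le x\sum_\ell\sum_{a\ge2}\frac{\log\ell}{\ell^{a-1}(\ell-1)}\ll x,$$
so only $O(x/\cL)$ integers $D\le x$ have $W_2(D)\ge\cL/18$.

Next we count the $D\le x$ with $\Omega(D)>k$, using Theorem \ref{HR} (iii). The number with $\Omega(D)>1.9\log\cL$ is $\ll x\cL^{0.9-1.9\log1.9}\ll x\cL^{-0.3}$. The number of the others is
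$$\ll\frac x\cL\sum_{i\ge k}\frac{(\log\cL+C)^i}{i!}\ll M(x),$$
by \eqref{stirling}, because each term is at most $0.7$ times the previous one.

It remains to count the $D\le x$ with $\Omega(D)\le k$ and $W_1(D)\ge\cL/18$. It is enough to prove that
\begin{equation}\label{goal}
\sum_{\substack{D\le x\\ \Omega(D)\le k}}W_1(D)
=\sum_{\substack{(\ell-1)m\le x\\ \Omega(\ell-1)+\Omega(m)\le k}}\log\ell\ \ll\ \cL\,M(x).
\end{equation}
For $u\ge1$ and all $i\geq 0$ we have $u^i/i!\ll e^u/\sqrt u$. Taking $u=\lambda(\log\cL+C+1)$ and summing a geometric series, we get for every integer $j\ge0$
$$\sum_{i=0}^j\frac{(\log\cL+C+1)^i}{i!}\ll\frac{\lambda^{-j}\cL^\lambda}{\sqrt{\log\cL}}.$$
Since $\omega\le\Omega$, parts (i) and (ii) of Theorem \ref{HR} now give, for $\sqrt x\le y\le x$,
\begin{align}
\#\{m\le y:\Omega(m)\le j\}&\ll y\,\lambda^{-j}\cL^{\lambda-1}/\sqrt{\log\cL},\label{A}\\
\#\{\ell\le y+1:\Omega(\ell-1)\le j\}&\ll y\,\lambda^{-j}\cL^{\lambda-2}/\sqrt{\log\cL}.\label{B}
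\end{align}
Both bounds hold trivially for $j<0$ as well. We also have
\begin{equation}\label{C}
\sum_{m\le x}\frac{\lambda^{\Omega(m)}}m\ll\cL^\lambda\qquad\text{and}\qquad
\sum_{\ell\le x}\frac{\lambda^{\Omega(\ell-1)}\log\ell}{\ell-1}\ll\cL^\lambda.
\end{equation}
Indeed, the first sum is at most $\prod_{p\le x}(1-\lambda/p)^{-1}$. For the second, Theorem \ref{HR} (ii) gives $\sum_{\ell\le y}\lambda^{\Omega(\ell-1)}\ll y(\log y)^{\lambda-2}$, and we apply partial summation.

Every pair $(\ell,m)$ in \eqref{goal} has $\ell-1\le\sqrt x$ or $m\le\sqrt x$. In the first case we fix $\ell$ and count the $m$ by \eqref{A}, with $y=x/(\ell-1)$ and $j=k-\Omega(\ell-1)$. In the second case we fix $m$, use $\log\ell\ll\cL$, and count the $\ell$ by \eqref{B}, with $y=x/m$ and $j=k-\Omega(m)$. By \eqref{C}, each case contributes
$$\ll\frac{x\,\lambda^{-k}\cL^{2\lambda-1}}{\sqrt{\log\cL}}\asymp\cL\,M(x).$$
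This proves \eqref{goal}.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
There are $\gg M(x)$ integers $d\le x$ which are divisible by $2(p-1)$ for some prime $p\equiv1\pmod4$ with $p>x^{0.98}$.
\end{proposition}

Put $y=x^{1/100}$ and $z=x^{1/10}$. Let $\mathcal S$ be the set of squarefree $s\le y$ with exactly $k$ prime factors, all greater than $1000$. Let $r(d)$ be the number of triples $(s,a,b)$ of positive integers such that
\begin{itemize}
\item $d=8sb$, where $s\in\mathcal S$ and $x/(16s)<b\le x/(8s)$,
\item $b$ has no prime factor $\le z$,
\item $a\mid s$, and $p=4ab+1$ is prime.
\end{itemize}
Every $d$ with $r(d)>0$ has the property in Proposition \ref{lower}. Since $y<z$, the integer $d$ determines $s$ and $b$. We estimate the first two moments of $r$.

\begin{lemma}\label{S}
We have $\sum_{s\in\mathcal S}1/s\gg(\log\cL)^k/k!$.
\end{lemma}

\begin{proof}
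Let $\Lambda=\log\cL+O(1)$ be the sum of $1/q$ over $1000<q\le x^{1/1000}$. Choose $k$ primes independently from this range, giving $q$ probability $1/(q\Lambda)$. Note that $k/\Lambda\le1.5$. The probability that two of the primes coincide is at most $(k/\Lambda)^2\sum_{q>1000}q^{-2}<1/100$. The logarithm of their product has mean at most $\cL/500$, so the product exceeds $y$ with probability at most $1/5$. Hence $k!\sum_{s\in\mathcal S}1/s\ge\Lambda^k/2$.
\end{proof}

\begin{lemma}\label{first}
We have $\sum_dr(d)\gg M(x)$.
\end{lemma}

\begin{proof}
Fix $s=am\in\mathcal S$ and put $t=x/(2m)$. The conditions on the size of $b$ say that $t/2<p-1\le t$. Let $\Pi\asymp t/\cL$ be the number of primes in this range. Let $\mathcal A$ be the set of those quotients $(p-1)/(4a)$, for such $p$, which are integers. The number of multiples of a squarefree $e$ in $\mathcal A$ is
$$\frac{\Pi}{\varphi(4ae)}+O(R(t;4ae)).$$
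The function $\rho(e)=\varphi(4a)/\varphi(4ae)$ is multiplicative, with $\rho(q)=1/q$ if $q\mid4a$ and $\rho(q)=1/(q-1)$ otherwise. By Theorem \ref{sieve} (ii), with $A=\Pi/\varphi(4a)$, the number of admissible $b$ is at least
$$\frac{c_2\,x}{s\cL^2}-O\Big(\sum_{e\le z^3}R(t;4ae)\Big)$$
for an absolute $c_2>0$.

The number $t$ depends only on $m$, and $4ae\le4x^{0.31}\le t^{1/3}$. By Theorem \ref{sieve} (iii), the error terms with a given $m$ add up to $O(x/(m\cL^{10}))$. Summing over $m\le y$ gives $O(x/\cL^9)$. Each $s\in\mathcal S$ has $2^k\asymp\cL$ divisors $a$, so the main terms add up to $\gg(x/\cL)\sum_{s\in\mathcal S}1/s$. This is $\gg M(x)$ by Lemma \ref{S} and \eqref{stirling}.
\end{proof}

\begin{lemma}\label{second}
We have $\sum_dr(d)(r(d)-1)\ll M(x)$.
\end{lemma}

\begin{proof}
The sum counts the tuples $(s,a,a',b)$ in which $a\ne a'$ and both $(s,a,b)$ and $(s,a',b)$ are admissible. Fix $s$, $a$ and $a'$, and let $5\le q\le z$ with $q\nmid s$. None of $b$, $4ab+1$ and $4a'b+1$ is divisible by $q$. This excludes three residue classes for $b$ if $q\nmid a-a'$, and two otherwise. By Theorem \ref{sieve} (i), the number of $b$ is
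$$\ll\frac x{\cL^3}\,w(s)\sum_{\substack{e\mid a-a'\\ (e,s)=1}}\frac{\mu^2(e)}e,\qquad\text{where }\ w(s)=\prod_{q\mid s}\frac1q\Big(1+\frac3q\Big).$$
For $1\le h\le x$ we have
$$\sum_{e\mid h}\frac{\mu^2(e)\log e}e\le\Big(\sum_{q\mid h}\frac{\log q}q\Big)\prod_{q\mid h}\Big(1+\frac1q\Big)\ll(\log\cL)^2.$$
So the terms with $e>T=\exp((\log\cL)^2)$ contribute $O(1)$ to the sum over $e$, and they are absorbed by the term $e=1$.

If $(e,s)=1$, the number of pairs of divisors $a\equiv a'\pmod e$ of $s$ is
$$\frac1{\varphi(e)}\sum_{\chi\bmod e}\ \prod_{q\mid s}|1+\chi(q)|^2.$$
Every $s\in\mathcal S$ is a product of $k$ distinct primes, so summing over $s$ gives
\begin{equation}\label{chars}
\sum_dr(d)(r(d)-1)\ll\frac x{\cL^3}\sum_{e\le T}\frac1{e\,\varphi(e)}\sum_{\chi\bmod e}\frac{\Sigma_\chi^k}{k!},
\end{equation}
where
$$\Sigma_\chi=\sum_{q\le x}w(q)\,|1+\chi(q)|^2\le2\log\cL+2\operatorname{Re}\sum_{q\le x}\frac{\chi(q)}q+O(1).$$
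For a principal character, $\Sigma_\chi\le4\log\cL+O(1)$. For a nonprincipal character modulo $e\le T$, we have $|L(\sigma,\chi)|\ll\log e$ for $\sigma\ge1$. Hence
$$\operatorname{Re}\sum_{q\le x}\frac{\chi(q)}q=\log|L(1+1/\cL,\chi)|+O(1)\le2\log\log\cL+O(1),$$
and $\Sigma_\chi\le3\log\cL$. The series $\sum1/(e\varphi(e))$ converges, and $\sum_{e\le T}1/e\ll(\log\cL)^2$. So the right-hand side of \eqref{chars} is
$$\ll\frac x{\cL^3}\cdot\frac{(\log\cL)^k}{k!}\big(4^k+3^k(\log\cL)^2\big)\ll\frac x\cL\cdot\frac{(\log\cL)^k}{k!}\asymp M(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $S_1$ and $S_2$ be the sums in Lemmas \ref{first} and \ref{second}. By the Cauchy--Schwarz inequality, the number of $d$ with $r(d)>0$ is at least $S_1^2/(S_1+S_2)$. Since $S_2\ll M(x)\ll S_1$, this is $\gg M(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sqrt x<d\le x$, and suppose that $G\in\Phi_\Q(d)\cup\Phi_\CM(d)$ is sporadic, with exponent $n$. By Corollary \ref{size} we have $n^2\ge\#G>\sqrt d$, so $\log n>\cL/8$. Proposition \ref{divis} gives
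$$W(cd)\ge\log n\ge\tfrac19\log(cx).$$
By Proposition \ref{W}, applied with $cx$ in place of $x$, there are $O(M(x))$ such $d$. This proves both upper bounds.

Now let $d$ and $p$ be as in Proposition \ref{lower}. By Lemma \ref{gauss}, some group in $\Phi_\Q(d)\cap\Phi_\CM(d)$ has exponent at least $p>28\sqrt d$. It is sporadic by Corollary \ref{size}. This proves both lower bounds.
\end{proof}

\begin{remark}
The proof shows that the base changes of the single curve $y^2=x^3+x$ already account for a positive proportion of the degrees counted in Theorem \ref{main}.
\end{remark}

\section{Degrees in which almost all torsion groups are sporadic}\label{sec:many}

We need many primes $p\equiv1\pmod4$ for which the prime factors of $p-1$ lie below $\sqrt p$ by a fixed power. Without the congruence condition this is well known \cite{pom}.

\begin{lemma}\label{smooth}
There is an $\eta>0$ such that, for large $y$, there are $\gg y/\log y$ primes $p\le y$ for which $p\equiv1\pmod4$ and $p-1$ has no prime factor greater than $y^{1/2-\eta}$.
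\end{lemma}

\begin{proof}
Let $0<\eta\le1/100$ and let $y$ be large in terms of $\eta$. Let $\mathcal Q$ be the set of products $e=q_1q_2$ of two primes with
$$y^{1/6}<q_1\le y^{1/5}\qquad\text{and}\qquad y^{1/2-2\eta}<e\le y^{1/2-\eta}.$$
Then $q_2>y^{1/4}$, and $\sigma=\sum_{e\in\mathcal Q}1/e\asymp\eta$ by Mertens' theorem. By Theorem \ref{sieve} (iii), the number of pairs $(p,e)$ with $p\le y$, $e\in\mathcal Q$ and $4e\mid p-1$ is $\gg\sigma y/\log y$.

Call such a pair bad if $p-1$ has a prime factor $q>y^{1/2-\eta}$. In that case $p-1=4euq$ with $u\le y^{3\eta}$. By Theorem \ref{sieve} (i), the number of bad pairs is
$$\ll\sum_{e\in\mathcal Q}\ \sum_{u\le y^{3\eta}}\frac y{\varphi(e)\varphi(u)(\log y)^2}\ll\eta\,\sigma\,\frac y{\log y}.$$
The implied constants in these two counts do not depend on $\eta$. So for a small enough fixed $\eta$, at most half of the pairs are bad. Each $p$ lies in $O(1)$ pairs, because $p-1$ has at most five prime factors greater than $y^{1/6}$.
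\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The bound for $\#\Phi^\infty(d)$ is in Proposition \ref{finite}. Let $\mathcal P$ be the set of primes given by Lemma \ref{smooth}, and put $r=\lfloor y^{1/2-\eta}\rfloor$ and $Y=y^r$. As $y\to\infty$, the number of products $N$ of $r$ distinct primes from $\mathcal P$ is at least
$$(\#\mathcal P/r)^r=Y^{1/2+\eta+o(1)}.$$
Each $\varphi(N)$ is at most $Y$ and has no prime factor greater than $r$. The number of such integers is at most $(1+2r\log y)^{\pi(r)}=e^{O(r)}=Y^{o(1)}$. So some value $v$ equals $\varphi(N)$ for at least $Y^{1/2+\eta+o(1)}$ of these $N$. Put $d=2v$, and note that $4^r\le d\le2Y$.

For each of these $N$, Lemma \ref{gauss} gives a group in $\Phi_\Q(d)\cap\Phi_\CM(d)$ whose exponent $n$ is divisible by $N$. Proposition \ref{divis} (ii) gives $\varphi(n)\le cd$, so $n\ll Y^2$. A given group therefore arises from at most $\tau(n)=Y^{o(1)}$ values of $N$. We conclude that
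$$\#\Phi_\Q(d)\ge Y^{1/2+\eta+o(1)}\ge d^{1/2+\eta/2}$$
for large $y$. Since $d\to\infty$ with $y$, the theorem follows with $\eta_0=\eta/2$.
\end{proof}

\section{Sporadic groups in odd degree}\label{sec:odd}

\begin{proof}[Proof of Theorem \ref{odd}]
There are $x^{1/2+o(1)}$ primes $\ell\equiv3\pmod4$ with $28\sqrt x<\ell\le56\sqrt x$. For each of them, $b_\ell=x^{3/4+o(1)}$ has $x^{1/4+o(1)}$ odd multiples $d\le x$. For every such $d$, the set $\Phi_\CM(d)$ contains a sporadic group, by Theorem \ref{BP} (ii) and Corollary \ref{size}. A given $d$ arises from at most $\tau(d)=x^{o(1)}$ primes $\ell$, because $(\ell-1)/2$ divides $d$. This proves the lower bound.

For the upper bound it is enough to count the odd $d$ with $x/2<d\le x$, where $x$ is large. Suppose that $G\in\Phi_\CM(d)$ is sporadic. Then $\#G>\sqrt d$ by Corollary \ref{size}. By Theorem \ref{BP} (i), $G$ is isomorphic to $\cC_{\ell^a}$ or $\cC_{2\ell^a}$, with $\ell^a>\sqrt x/3$ and $b_\ell\mid d$. The number of $d$ for which $a=1$ is at most
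$$\sum_{\substack{\ell>\sqrt x/3\\ \ell\equiv3\ (4)}}\frac x{b_\ell}\le x^{3/4+o(1)}.$$
If $a\ge2$, we use instead that $\varphi(\ell^a)\mid cd$, by Proposition \ref{divis} (ii). There are $O(\sqrt t)$ prime powers $\ell^a\le t$ with $a\ge2$, so the number of these $d$ is at most
$$\sum_{\substack{\ell^a>\sqrt x/3\\ a\ge2}}\frac{cx}{\varphi(\ell^a)}\ll x^{3/4}.\qedhere$$
\end{proof}

\end{document}
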